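\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\theoremstyle{change}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{Num}[Thm]{}}
\renewcommand{\phi}{\varphi}
\newcommand{\proof}{\par\medskip\rm\emph{Proof. }}
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bra}[1]{\langle#1\rangle}
\newcommand{\stars}{\begin{center}{*}\hspace{1cm}{*}\hspace{1cm}{*}\end{center}}

\begin{document}
\title{\bf Spectral cones and compact geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the finite-dimensional spectral cones in which all maximal chains of faces have the same length. They are the direct sums of symmetric cones and strictly convex cones. It follows that a finite-dimensional spectral convex set is the state space of a Jordan algebra as soon as its transition probabilities are symmetric, or its symmetry group is transitive on the pure states.
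\end{abstract}

We determine the finite-dimensional convex cones which admit a spectral theorem with a well-defined number of eigenvalues. The model is the cone of positive semidefinite hermitian matrices. Such cones appear when one tries to derive the algebra of quantum observables from their linear and order structure. Jordan, von Neumann and Wigner \cite{JNW} assumed that the square of an observable is a quadratic function of it. Segal \cite{Segal} dropped this distributive law, which has no evident physical meaning, and Sherman \cite{Sherman} and Lowdenslager \cite{Low} showed that it does not follow from his other postulates.

Alfsen and Shultz \cite{AS76,AS03} developed a spectral theory which needs no product. It rests on a supply of positive projections, called compressions or filters. To get from there to Jordan algebras, two more hypotheses were introduced.

\smallskip\noindent\textbf{Theorem \cite{AS78,Araki}}
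{\em A finite-dimensional spectral convex set is the state space of a euclidean Jordan algebra if its transition probabilities are symmetric and its filters send pure states to multiples of pure states.}

\smallskip
The problem is to find out what exists without these hypotheses. The familiar examples which do not come from Jordan algebras are of two kinds. For a smooth strictly convex body, no observable has more than two eigenvalues. For the triangular pillow of \cite[Ch.~8]{AS03}, some maximal measurements have two outcomes and others have three. An irreducible example with a fixed number $n\geq3$ of outcomes would be an $n$-level system beyond quantum theory, and a candidate for the third-order interference of Sorkin \cite{Sorkin,UBE}.

Barnum, M\"uller and Ududec \cite{BMU} asked for such examples under a strong symmetry assumption, namely transitivity on the ordered frames. Barnum and Hilgert \cite{BH} proved that there are none, using the classification of regular convex bodies. Larger classes of models, with symmetric transition probabilities but without a group, were studied by Barnum, Barrett, Krumm and M\"uller \cite{BBKM} and by Niestegge \cite{Nie}. As far as we know, it has remained open whether these contain anything besides Jordan algebras. We settle the problem in finite dimension, with no group and with neither of the two hypotheses.

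\stars

Let $C$ be a closed convex cone without lines in a finite-dimensional real vector space $V$, and let $u$ be an interior point of $C$. We call $(C,u)$ \emph{spectral} if every face of $C$ has a greatest element below $u$. This holds for the cone of nonnegative affine functions on a spectral convex set, see \ref{Criteria}. Every $a\in V$ then has a spectral decomposition, and hence a square $a^2$. A \emph{Jordan cone} is the cone of squares of a euclidean Jordan algebra with unit $u$. The underlying cones are precisely the symmetric cones \cite{FK}. A cone is \emph{strictly convex} if its proper nonzero faces are rays.

\smallskip\noindent\textbf{Theorem A}
{\em For a spectral cone $(C,u)$, the following are equivalent.

(1) All maximal chains of faces have the same length.

(2) The map $a\mapsto a^2$ is continuous.

(3) The lattice of faces is modular.

(4) $(C,u)$ is a direct sum of Jordan cones and strictly convex cones.}

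\smallskip
Thus an indecomposable spectral cone whose maximal chains all have length $n\geq3$ consists of the positive semidefinite hermitian $n\times n$-matrices over $\RR$, $\mathbb C$ or $\mathbb H$, or over $\mathbb O$ with $n=3$. The pillow shows that (1) is not automatic.

\smallskip\noindent\textbf{Theorem B}
{\em A spectral cone is a Jordan cone if it has symmetric transition probabilities, or if its automorphism group is transitive on the pure states.}

\smallskip
So the second hypothesis in the theorem of Alfsen--Shultz and Araki is redundant. The first one serves only to exclude strictly convex summands, because the second amounts to the covering law \cite[Ch.~9]{AS03}, which implies (1). In \ref{SegalCor} we classify the finite-dimensional Segal systems whose states strongly determine the order of the idempotents. In \ref{Schur} we determine the cones which admit Schur complements.

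\stars

The strategy comes from the paper \emph{Homogeneous compact geometries} by Kramer and Lytchak \cite{KL}, and from the related work \cite{Tho,Lyt,FGT}. There a manifold is swept out by the sections of a polar action. The Coxeter simplices of all sections are glued to a compact chamber complex, and this complex is recognized from its links. Here the sections are the spans of the frames, the Coxeter group is the symmetric group, and the links come from the faces of $C$.

In \cite{KL} the links are buildings because they belong to polar representations. We have no group, metric or smooth structure, so this step needs a new argument. Smith theory shows that the maximal faces vary continuously. Their supporting states then form a $C^1$-manifold, on which we study height functions in the manner of Kuiper \cite{Kuiper}. Once the complex is known to be a projective geometry, we identify the cone by projecting from a maximal face. Related characterizations of Veronese varieties, which start from a projective geometry, are in \cite{KSV,LNT}. The final construction of the product follows Alfsen and Shultz \cite{AS78}.

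We leave two questions unanswered.

\smallskip\noindent\textbf{Problem 1}
{\em Without the order condition in \ref{SegalCor}, is a finite-dimensional Segal system a direct sum of Jordan algebras and of systems in which every element has at most two eigenvalues?}

\smallskip\noindent\textbf{Problem 2}
{\em Is there a version of Theorem A in infinite dimension?} Our proof depends on compactness.

\stars

Section~1 contains the elementary spectral theory. The compact geometry is constructed in Section~2, and Section~3 shows that it is a building. The irreducible cones of rank at least $3$ are identified in Section~4. Section~5 has the proofs of Theorems A and B and the further applications.

\section{Spectral cones}

Spectral theories of this kind are well known, see \cite{AS76,AS03,Riedel}. Our hypothesis is weaker than the one of Alfsen and Shultz, so we include the proofs.

\begin{Num}\textbf{Cones and faces\ }
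Let $V$, $C$ and $u$ be as in the introduction. We write $a\leq b$ if $b-a\in C$, and we put
\[
\|a\|=\min\{t\geq0\mid -tu\leq a\leq tu\}.
\]
A \emph{state} is a linear form $\phi$ which is nonnegative on $C$, with $\phi(u)=1$. The states form a compact convex set $K$, whose extreme points are the \emph{pure states}. We have $\|a\|=\max_{\phi\in K}|\phi(a)|$.

A \emph{face} is a convex subcone $F\subseteq C$ such that $0\leq b\leq a\in F$ implies $b\in F$. The smallest face containing $a\in C$ is
\[
F(a)=\{b\mid 0\leq b\leq ta\text{ for some }t>0\},
\]
and $a$ lies in its relative interior.
\end{Num}

\begin{Num}\textbf{Projections\ }
Suppose that $(C,u)$ is spectral. For a face $F$, the greatest element $e$ of $F\cap[0,u]$ is called a \emph{projection}. Every $a\in F$ satisfies $a\leq\|a\|e$. Hence $F=F(e)$, and $\|e\|=1$ unless $e=0$. The set $L$ of projections is therefore a lattice of finite length, isomorphic to the lattice of faces. The \emph{support} $s(a)$ of $a\in C$ is the projection belonging to $F(a)$. We have
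\[
s(a+b)=s(a)\vee s(b).
\]
For $e\in L$ let $V(e)$ be the span of $F(e)$. Then $(F(e),e)$ is a spectral cone in $V(e)$, whose projections are the elements of $L$ below $e$.
\end{Num}

\begin{Lem}\label{Difference}
Let $e,f\in L$. If $e\leq f$, then $f-e\in L$. If $e+f\leq u$, then $e+f=e\vee f$ and $e\wedge f=0$. In particular, $g\mapsto e+g$ is an isomorphism from the interval $[0,u-e]$ of $L$ onto the interval $[e,u]$.

\proof
Suppose that $e\leq f$ and put $g=s(f-e)$. Then $f-e\leq g\leq f$. The element $x=g-(f-e)$ satisfies $0\leq x\leq e$, and $x\leq g\leq t(f-e)$ for some $t>0$. So $e+x/t$ lies in $F(e)\cap[0,u]$, which forces $x=0$.

If $e+f\leq u$, then $u-e$, $u-e-f$ and $e+f$ are in turn projections. Thus $e+f=s(e+f)=e\vee f$. Finally, $e\wedge f$ has norm at most $\frac12$, so it is $0$.
\qed
\end{Lem}

\begin{Prop}\label{Spectral}
Every $a\in V$ has a unique expression $a=\mu_1e_1+\cdots+\mu_ke_k$, where $\mu_1>\cdots>\mu_k$ and where the $e_j$ are nonzero projections with sum $u$.

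\proof
Given such an expression, there is for each $j$ a state $\phi$ with $\phi(e_j)=1$, and then $\phi(a)=\mu_j$. So $\mu_k$ is the largest number $\mu$ with $a-\mu u\geq0$, and $u-e_k=s(a-\mu_ku)$. Conversely, let $\mu$ be this number and put $e=s(a-\mu u)$. Then $e\neq u$, and $a-\mu u$ lies in the relative interior of $F(e)$. Existence and uniqueness follow by induction on the dimension, applied to $a-\mu u\in V(e)$.
\qed
\end{Prop}

We call the $\mu_j$ the \emph{eigenvalues} of $a$, and we put $a^2=\sum\mu_j^2e_j$. Note that $\|a\|=\max|\mu_j|$. Collecting the positive and the negative terms gives $a=a_+-a_-$, with $a_\pm\geq0$ and $s(a_+)+s(a_-)\leq u$. By uniqueness, $a$ lies in $V(e)$ if and only if $s(a_+)+s(a_-)\leq e$. Therefore
\begin{equation}\label{Meet}
V(e)\cap V(f)=V(e\wedge f).
\end{equation}

\begin{Num}\textbf{Frames and rank\ }
A minimal nonzero projection is an \emph{atom}. The atoms are the elements of norm $1$ on the extreme rays of $C$, and we denote their set by $\cP$. A \emph{frame} is a set of atoms with sum $u$. By \ref{Difference}, every projection is a sum of members of a frame, and the ordered frames correspond to the maximal chains in $L$.

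If all frames have the same size $n$, we call the cone \emph{graded} of \emph{rank} $n$. Then every face $F(e)$ is graded, and we write $\rk(e)$ for its rank. Every $a\in V$ is of the form $\sum\lambda_ip_i$ for some ordered frame $(p_1,\ldots,p_n)$, with uniquely determined numbers $\lambda_1(a)\geq\cdots\geq\lambda_n(a)$.
\end{Num}

The next lemma connects our definition with the earlier ones. A face is \emph{exposed} if it is the zero set in $C$ of a linear form which is nonnegative on $C$.

\begin{Lem}\label{Criteria}
Each of the following conditions implies that $(C,u)$ is spectral.

(a) For every exposed face $F$ there is an idempotent linear map $P$ with $P(C)=F$ and $Pu\leq u$.

(b) There is a set $\mathcal A\subseteq[0,u]$ such that every $a\in V$ can be written as $\sum\lambda_ip_i$, with $p_i\in\mathcal A$ and $\sum p_i=u$. Moreover, each $p\in\mathcal A$ has a state $\phi_p$ for which $p$ is the least element of $\{b\in[0,u]\mid\phi_p(b)=1\}$.

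\proof
(a) For $b\in F\cap[0,u]$ we have $b=Pb\leq Pu$. So it suffices to show that all faces are exposed. Let $F$ be the smallest exposed face containing $a\in C$. If $F\neq F(a)$, there is a nonzero linear form $\psi$ on the span of $F$ which is nonnegative on $F$ and vanishes at $a$. Then $\psi\circ P$ exposes a face which contains $a$ but not $F$, a contradiction.

(b) Let $a=\sum\lambda_ip_i\in C$. Then $\lambda_i=\phi_{p_i}(a)\geq0$, and the sum $e$ of the $p_i$ with $\lambda_i>0$ lies in $F(a)\cap[0,u]$. Let $b$ be any element of this set. If $\lambda_i=0$, then $\phi_{p_i}$ vanishes on $b$ and on the other $p_j$. We can therefore subtract these $p_i$ from $u-b$, one at a time, without leaving $[0,u]$. This gives $b\leq e$.
\qed
\end{Lem}

For a spectral convex set in the sense of \cite{AS03}, the compressions provide the maps in (a). Condition (b) is the one used in \cite{Nie}.

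\begin{Num}\textbf{Examples\ }\label{Examples}
A Jordan cone is spectral and graded. Its faces correspond to the idempotents, whose quadratic representations satisfy \ref{Criteria}(a), and its frames are the Jordan frames, see \cite[Ch.~III, IV]{FK}. A strictly convex cone is spectral for every choice of $u$, and graded of rank at most $2$. Both properties pass to direct sums. A \emph{circular} cone, that is, a cone over an ellipsoid, is a Jordan cone for every choice of $u$.
\end{Num}

\section{The compact geometry of a spectral cone}

Let $(C,u)$ be a spectral cone, let $n$ be the largest size of a frame, and let $\cF\subseteq V^n$ be the set of ordered frames of size $n$. We put $d=\dim V$.

\begin{Lem}\label{FramesCompact}
The set $\cF$ is compact.

\proof
Let $(a_1,\ldots,a_n)$ be in the closure of $\cF$. The $a_i$ lie in $C$, have norm $1$, and add up to $u$. Let $e_i\leq a_i$ be the projection belonging to the eigenvalue $1$ of $a_i$. Then $\sum e_i\leq u$. By \ref{Difference} and the maximality of $n$, the $e_i$ form a frame. Hence $a_i=e_i$ for all $i$.
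\qed
\end{Lem}

\begin{Prop}\label{Continuity}
The cone is graded if and only if the map $a\mapsto a^2$ is continuous. In this case $\cP$ is compact, the functions $\lambda_i$ are continuous, and the atom belonging to $\lambda_1$ varies continuously on the open set where $\lambda_1>\lambda_2$.

\proof
By \ref{FramesCompact}, the map
\[
m:\cF\times\RR^n\to V,\qquad m(p,\lambda)=\textstyle\sum\lambda_ip_i
\]
is proper. If the cone is graded, then $m$ is surjective and therefore a quotient map. All the asserted continuity properties follow.

Suppose that squaring is continuous. Then $L=\{a\mid a^2=a\}$ is compact. Consequently the elements with fewer than $n$ distinct eigenvalues form a closed set. Let $U$ be its complement. The symmetric group $S_n$ acts freely on $\cF\times\RR^n$, and $m$ induces a proper map
\[
\bar m:(\cF\times\RR^n)/S_n\to V.
\]
By \ref{Spectral} it is bijective over $U$, so it is a homeomorphism over $U$. Hence $U$ is homeomorphic to $\cF\times\{\lambda_1>\cdots>\lambda_n\}$, and the domain of $\bar m$ is a topological $d$-manifold. The mod $2$ degree of $\bar m$ is $1$, so $\bar m$ is surjective.

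In particular, every atom $p$ belongs to a frame of size $n$. By induction on the dimension, $F(u-p)$ is graded. So every frame containing $p$ has size $n$.
\qed
\end{Prop}

From here to the end of Section~3 we assume that the cone is graded, of rank $n\geq2$.

\begin{Num}\textbf{The chamber complex\ }\label{Complex}
Let $\Delta$ be the simplicial complex of all chains in $L-\{0,u\}$, with type function $\rk$. Its chambers correspond to the ordered frames. The partial sums of one frame span a Coxeter complex of type $\mathsf A_{n-1}$, and $\Delta$ is the union of these subcomplexes. By \ref{Difference}, the link of a vertex $e$ is the join of the complexes of $F(e)$ and $F(u-e)$. By \ref{FramesCompact}, the simplices of any given type form a compact space, as is required of a compact geometry in \cite{KL}. We do not assume that $\Delta$ is thick, and we do not yet know that it is gallery-connected.

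In a homogeneous geometry the group moves the links around. As a substitute, we prove that the spaces $V(u-p)$ form a vector bundle over $\cP$.
\end{Num}

\begin{Num}\textbf{Two facts from topology\ }\label{Topology}
We use singular homology and \v Cech cohomology, always with coefficients in $\ZZ/2$.

(a) By Smith's theorem, each component $X$ of the fixed point set of a continuous involution of a manifold is a cohomology manifold over $\ZZ/2$, see \cite[Ch.~I and V]{Borel}. We need only the following consequence. There is an integer $\dim X$ such that, for $j\neq\dim X$, every open neighborhood $Y$ of a point of $X$ contains an open neighborhood $Y'$ for which $H_c^j(Y')\to H_c^j(Y)$ is zero.

(b) For a closed subset $Y$ of a $d$-manifold $B$ there is a duality isomorphism $H_k(B,B-Y)\cong H_c^{d-k}(Y)$, compatible with the passage to open subsets of $B$, see \cite[VIII.7]{Dold}.
\end{Num}

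\begin{Prop}\label{Bundle}
The dimension of $V(u-p)$ is a locally constant function of $p\in\cP$, and the subspace $V(u-p)$ depends continuously on $p$.

\proof
The unit ball of $V(e)$ is the order interval $[-e,e]$. So if $p_j\to p$ and $y_j\to y$, with $y_j\in V(u-p_j)$, then $y\in V(u-p)$. It is therefore enough to prove the claim about the dimension.

Let $U\subseteq V$ be the open set where $\lambda_1>|\lambda_i|$ for all $i\geq2$. Its elements are uniquely of the form
\[
a=\lambda p+y,\qquad p\in\cP,\quad y\in V(u-p),\quad\|y\|<\lambda.
\]
By \ref{Continuity}, the map $\rho(a)=\lambda p$ is a continuous retraction of $U$ onto $X=\RR_{>0}\cP$. In particular, $X$ is locally connected. It is the fixed point set of the involution $\lambda p+y\mapsto\lambda p-y$, so \ref{Topology}(a) applies to its components.

Fix $p_0\in\cP$, put $E=V(u-p_0)$ and $k=\dim E$, and choose a linear retraction $\Pi:V\to E$. By the first paragraph, $\Pi$ is injective on $V(u-p)$ for all $\lambda p$ in some open neighborhood $Y$ of $p_0$ in $X$. Let $Y'\subseteq Y$ be any smaller open neighborhood, and put $B=\rho^{-1}(Y)$ and $B'=\rho^{-1}(Y')$. The fiber $D=\rho^{-1}(p_0)$ is an open ball in $p_0+E$. Consider the maps of pairs
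\[
(D,D-\{p_0\})\to(B',B'-Y')\to(B,B-Y)\to(E,E-\{0\}),
\]
where the last one is $\lambda p+y\mapsto\Pi y$. Their composite is an isomorphism on $H_k\cong\ZZ/2$. By \ref{Topology}(b), the map $H_c^{d-k}(Y')\to H_c^{d-k}(Y)$ is nonzero. Hence $d-k$ is the dimension of the component of $X$ through $p_0$, which is locally constant.
\qed
\end{Prop}

\section{The geometry is a building}

\begin{Num}\textbf{\boldmath The space $\Phi$\ }\label{Phi}
For $p\in\cP$ we put
\[
N(p)=\{\phi\in K\mid\phi(p)=1\}.
\]
This set is nonempty, compact and convex. A state $\phi\in N(p)$ vanishes on the maximal proper face $F(u-p)$, so this face is its zero set in $C$. Thus the sets $N(p)$ are pairwise disjoint. Let $\Phi$ be their union.

Since $\cP$ is compact, $\Phi$ is compact and the map $\kappa:\Phi\to\cP$ with fibers $N(p)$ is continuous. By the Vietoris--Begle theorem, $\kappa^{-1}(Q)$ and $Q$ have the same cohomology for every closed set $Q\subseteq\cP$. For $\phi\in N(p)$, let $T_\phi\subseteq V^*$ be the annihilator of $V(u-p)+\RR u$. By \ref{Bundle}, it depends continuously on $\phi$.
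\end{Num}

\begin{Prop}\label{Manifold}
The set $\Phi$ is a compact $C^1$-submanifold of $V^*$ without boundary, with tangent spaces $T_\phi$. Its components may have different dimensions.

\proof
Fix $\phi\in N(p)$ and put $e=u-p$.

\medskip
\emph{Claim: If $\phi_j\neq\phi_j'$ are points of $\Phi$ which both converge to $\phi$, and if $\delta_j=(\phi_j'-\phi_j)/\|\phi_j'-\phi_j\|$ converges to $\delta$, then $\delta\in T_\phi$.}\\
Put $e_j=u-\kappa(\phi_j)$ and let $a\in V(e)$, with $\|a\|<1$. By \ref{Bundle}, $a$ is a limit of elements $a_j\in V(e_j)$ with $\|a_j\|<1$. Then $e_j+a_j\in F(e_j)$. On this element $\phi_j$ vanishes and $\phi_j'$ is nonnegative. In the limit we get $\delta(e+a)\geq0$. Exchanging the two sequences gives $\delta(e+a)\leq0$. So $\delta$ vanishes on $V(e)$, and clearly $\delta(u)=0$.

\medskip
Let $E'$ be a complement of $E=V(e)+\RR u$ in $V$, and put $\eta_0=\phi|_{E'}$. Restriction to $E'$ maps $T_\phi$ isomorphically onto $(E')^*$. By the claim, it is injective on a neighborhood of $\phi$ in $\Phi$.

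\medskip
\emph{Claim: Every $\eta\in(E')^*$ near $\eta_0$ is the restriction of some $\phi_\eta\in\Phi$, and $\phi_\eta\to\phi$ as $\eta\to\eta_0$.}\\
Consider the concave function
\[
g(y)=\lambda_n(e+y)=\min_{\psi\in K}\psi(e+y)
\]
on $E'$. Its supergradients at $y$ are the restrictions of the minimizing states. We have $g(y)\leq\eta_0(y)$. If equality holds, then $\phi$ vanishes on $e+y-g(y)u\in C$. This element then lies in $F(e)$, whence $y\in E\cap E'=0$. So $0$ is the only maximum point of $g-\eta_0$.

Let $y_\eta$ be a maximum point of $g-\eta$ on the unit ball of $E'$. Then $y_\eta\to0$ as $\eta\to\eta_0$. For $\eta$ near $\eta_0$, the point $y_\eta$ is interior to the ball, so $\eta$ is the restriction of a state $\phi_\eta$ which minimizes $e+y_\eta$. The least eigenvalue of $e+y_\eta$ is simple by \ref{Continuity}, hence $\phi_\eta\in\Phi$. Every limit point of $\phi_\eta$ as $\eta\to\eta_0$ is a state which vanishes on $e$ and restricts to $\eta_0$. It agrees with $\phi$ on $E$ and on $E'$.

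\medskip
Thus, near $\phi$, the set $\Phi$ is the graph of a continuous map defined on an open subset of $(E')^*$. The first claim, applied at each point $\psi$ of this graph, shows that the map is differentiable, with tangent space $T_\psi$. These spaces vary continuously, so the map is $C^1$.
\qed
\end{Prop}

We now view an atom $p$ as the height function $\phi\mapsto\phi(p)$ on $\Phi$, with values in $[0,1]$. A space is \emph{acyclic} if it has the cohomology of a point.

\begin{Lem}\label{Height}
Let $p$ be an atom and put $Z=\{\phi\in\Phi\mid\phi(p)=0\}$. The set $\{\phi\in\Phi\mid\phi(p)\geq c\}$ is acyclic for $0<c<1$, and the map $H^*(\Phi)\to H^*(Z)$ is surjective.

\proof
Suppose that $\phi\in N(q)$ is a critical point of $p$. By \ref{Manifold} we have $p=y+tq$, with $y\in V(u-q)$. Then $t=\phi(p)$ is an eigenvalue of $p$, so it is $0$ or $1$.

Thus there are no critical values in $(0,1)$. We give $\Phi$ a compatible smooth structure and choose, over $(0,1)$, a smooth vector field along which $p$ has positive derivative. Its flow shows that $p$ is a trivial bundle over $(0,1)$. So the inclusions between the sets $\{p\geq c\}$ are homotopy equivalences. Their intersection is the convex set $N(p)$. By the continuity of \v Cech cohomology, they are acyclic.

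The manifold $O=\Phi-Z$ deformation retracts onto $\{p\geq\frac12\}$, so it is connected and acyclic. Let $k$ be its dimension. By Poincar\'e duality, $H^*(\Phi,Z)=H_c^*(O)$ is $\ZZ/2$ in degree $k$ and zero otherwise. This group injects into $H^k(\Phi)$, because $O$ is an open subset of a closed $k$-manifold which is a component of $\Phi$. The exact sequence of the pair $(\Phi,Z)$ gives the surjectivity.
\qed
\end{Lem}

\begin{Prop}\label{Collinear}
If $p,q$ are distinct atoms, then $\rk(p\vee q)=2$.

\proof
Passing to the face $F(p\vee q)$, we may assume that $p\vee q=u$. Then $p+q$ is an interior point of $C$, so $q$ is strictly positive on the compact set $Z$ of \ref{Height}. Hence $Z\subseteq\{q\geq c\}$ for some $c\in(0,1)$. The surjection $H^*(\Phi)\to H^*(Z)$ therefore factors through the cohomology of a point, and $Z$ is acyclic.

On the other hand, $\phi\in N(r)$ vanishes on $p$ if and only if $p\leq u-r$. So $Z=\kappa^{-1}(\cP')$, where $\cP'$ is the set of atoms of $F(u-p)$. Suppose that $n\geq3$, and let $\Phi'$ be the space associated with this face by \ref{Phi}. Then
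\[
H^*(Z)\cong H^*(\cP')\cong H^*(\Phi').
\]
By \ref{Manifold}, $\Phi'$ is a closed manifold. It has at least two points, so it is disconnected or has a fundamental class in positive degree. This is a contradiction.
\qed
\end{Prop}

Proposition \ref{Collinear} holds in every face of $C$, and so by \ref{Complex} it controls all links of $\Delta$. Geometries of type $\mathsf A_m$ are buildings by Tits' local approach \cite[6.1.5]{Tits}. Since $\Delta$ need not be thick, it is convenient to use the lattice form of this principle. If in a lattice of finite length the join of two distinct covers of an element always covers both of them, then the lattice is graded, with
\[
\rk(e\vee f)+\rk(e\wedge f)\leq\rk(e)+\rk(f).
\]
Equality for all $e,f$ means that it is modular, see \cite[Ch.~II, \S8]{Birkhoff}.

\begin{Thm}\label{Modular}
The lattice $L$ is modular, and $\rk(e\vee f)+\rk(e\wedge f)=\rk(e)+\rk(f)$.

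\proof
Two distinct covers of $e$ are of the form $e+p$ and $e+q$, with atoms $p\neq q$. By \ref{Difference} their join is $e+(p\vee q)$, and by \ref{Collinear} it covers both. This gives one inequality. The order-reversing involution $e\mapsto u-e$ gives the other.
\qed
\end{Thm}

We call the projections of rank $2$ and $3$ \emph{lines} and \emph{planes}. A graded spectral cone is \emph{irreducible} if there are at least three atoms below every line.

\begin{Cor}\label{Splitting}
A graded spectral cone is a direct sum of irreducible ones.

\proof
The lattice $L$ is complemented and modular, of finite length. So it is a direct product of intervals $[0,z_i]$ in which every line carries at least three atoms, see \cite[Ch.~IV]{Birkhoff}. Each atom lies below exactly one $z_i$, and $\sum\rk(z_i)=n$. Distributing the members of a frame among the $z_i$, we see that $\sum z_i=u$. Since the atoms generate $C$, we have $C=\sum F(z_i)$. By \eqref{Meet} we have $V(z_i)\cap V(u-z_i)=0$, so the sum is direct.
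\qed
\end{Cor}

\section{\boldmath The irreducible cones of rank at least $3$}

This section is devoted to the following result.

\begin{Thm}\label{Irreducible}
An irreducible graded spectral cone of rank $n\geq3$ is a Jordan cone.
\end{Thm}

We show that the atoms form a Veronese variety, and then read off the product. The rank formula \ref{Modular} will be used without comment.

\begin{Num}\textbf{Notation\ }\label{Notation}
Let $(C,u)$ be as in \ref{Irreducible}. For every line $\ell$ we have $\dim V(\ell)\geq3$. We call an atom $p$ \emph{smooth} if $N(p)$ consists of a single state $\phi$. We will see in \ref{AllSmooth} that all atoms are smooth.

Suppose for now that $p$ is a smooth atom. Put $e=u-p$, and let $\pi:V\to V/V(e)$ be the quotient map. Let $W\subseteq V/V(e)$ be the affine hyperplane where $\phi=1$, and let $W_0$ be its direction space. We put
\[
A=\{q/\phi(q)\mid q\in\cP,\ q\not\leq e\}.
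\]
For a projection $f\not\leq e$ we put $W(f)=\pi(A\cap F(f))$. If $\ell\not\leq e$ is a line, then $r=\ell\wedge e$ is an atom, and $V(\ell)\cap V(e)=\RR r$ by \eqref{Meet}.
\end{Num}

\begin{Lem}\label{Chart}
The map $\pi:A\to W$ is bijective, and each $W(f)$ is an affine subspace.

\proof
Suppose that $a\neq a'$ in $A$ have the same image. Put $\ell=s(a)\vee s(a')$ and $r=\ell\wedge e$. Then $a-a'\in\RR r$, say $a=a'+tr$ with $t>0$. This is impossible, since $a$ lies on an extreme ray.

Let $x\in V$, with $\phi(x)=1$. Then $x+te\geq0$ for large $t$. Otherwise there would be states $\psi_t$ with $\psi_t(x)+t\psi_t(e)<0$. A limit point $\psi$ for $t\to\infty$ would satisfy $\psi(e)=0$ and $\psi(x)\leq0$, although $N(p)=\{\phi\}$. So the closed set $C\cap(x+V(e))$ is nonempty. Let $a$ be a point of it which minimizes a linear form that is strictly positive on $C-\{0\}$. Then $s(a)\wedge e=0$, because otherwise we could subtract a small multiple of this projection from $a$. Hence $s(a)$ is an atom and $a\in A$. This proves the surjectivity.

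Now let $\ell\not\leq e$ be a line. We claim that $W(\ell)=W\cap\pi(V(\ell))$. Suppose that $a=x+y\in A$, with $x\in V(\ell)$ and $y\in V(e)$. Moving a large multiple of $\ell\wedge e$ from $x$ to $y$, we may assume that $x_-\neq0$. Also $x_+\neq0$, since $\phi(x)=1$. So $s(x_+)$ and $s(x_-)$ are atoms with sum $\ell$. By \eqref{Meet}, the element $y$ lies in $V((s(a)\vee\ell)\wedge e)$, and this projection has rank at most $2$. Let $h$ be the support of
\[
a+x_-+y_-=x_++y_+.
\]
Then $h\geq s(a)\vee\ell$. If $y_-=0$, the left-hand side shows that $\rk(h)\leq2$. If $y_-\neq0$, then $\rk(s(y_+))\leq1$, and the right-hand side shows the same. Thus $s(a)\leq\ell$, as claimed.

For general $f$, any two points of $W(f)$ lie in an affine subspace $W(\ell)\subseteq W(f)$. So $W(f)$ is affine.
\qed
\end{Lem}

We denote the inverse of $\pi:A\to W$ by $v$.

\begin{Lem}\label{Parallel}
For a line $\ell\not\leq e$, the direction space of $W(\ell)$ depends only on the atom $r=\ell\wedge e$.

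\proof
Let $\ell'\neq\ell$ be another line with $\ell'\wedge e=r$. Then $f=\ell\vee\ell'$ is a plane. Let $x\in W(\ell)$ and let $w\neq0$ be a direction of $W(\ell')$. Since $W(f)$ is affine, it contains $x+w$. So the line $k$ through $v(x)$ and $v(x+w)$ lies in $f$. It differs from $\ell'$, because $x\notin W(\ell')$. Hence $k\wedge\ell'$ is an atom.

If this atom were not below $e$, then $W(k)$ and $W(\ell')$ would share a point and the direction $w$. They would share two points, and $k$ would equal $\ell'$. Therefore $k\wedge\ell'=r$ and $k=\ell$. So $w$ is a direction of $W(\ell)$.
\qed
\end{Lem}

We denote this direction space by $D(r)$.

\begin{Prop}\label{Quadratic}
The map $v:W\to V$ is a polynomial of degree at most $2$.

\proof
Let $f\not\leq e$ be a plane and let $r_1,r_2$ be distinct atoms below the line $k=f\wedge e$. For $x,x'\in W(f)$, the line through $v(x)$ and $r_1$ meets the line through $v(x')$ and $r_2$ in an atom which is not below $e$. Hence $W(f)$ has direction space $D(r_1)+D(r_2)$.

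Suppose that $\psi\in V^*$ vanishes on $r_1$ and $r_2$. If $\ell$ is a line with $\ell\wedge e=r_i$, then $\psi|_{V(\ell)}$ factors through $\pi$. So $\psi\circ v$ is affine on each coset of $D(r_1)$ and of $D(r_2)$. Thus $\psi(v(x+w_1+w_2))$ is a biaffine function of $(w_1,w_2)\in D(r_1)\times D(r_2)$, and $\psi\circ v$ has degree at most $2$ on $W(f)$.

Now let $\psi$ be any linear form which takes both signs on $F(k)$. Its kernel meets the relative interior of $F(k)$. Since $\dim V(k)\geq3$, it contains at least two boundary rays of $F(k)$, and hence two atoms $r_1,r_2$. Such forms make up a nonempty open set, so they span $V^*$. Therefore $v$ has degree at most $2$ on $W(f)$.

Since $n\geq3$, every real affine line of $W$ lies in some $W(f)$. A map which has degree at most $2$ on every affine line is a polynomial, by interpolation in each coordinate, and its degree is at most $2$.
\qed
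\end{Prop}

\begin{Num}\textbf{The shape of the lines\ }\label{Lines}
Let $a\in A$. By \ref{Quadratic} we can write
\[
v(\pi(a)+w)=a+\sigma(w)+Q(w)\qquad(w\in W_0),
\]
with $\sigma$ linear and $Q$ homogeneous of degree $2$. Applying $\pi$, we find that $\pi\circ\sigma=\mathrm{id}$ and $\pi\circ Q=0$. In particular,
\begin{equation}\label{Peirce}
V=\RR a\oplus\sigma(W_0)\oplus V(e).
\end{equation}
Let $r\leq e$ be an atom and put $\ell=s(a)\vee r$. For $w\in D(r)$, the curve $a+t\sigma(w)+t^2Q(w)$ lies in $F(\ell)$. So $\sigma(w)\in V(\ell)$ and $Q(w)=\beta(w)r$, for a quadratic form $\beta\geq0$ on $D(r)$. This form is positive definite, because $C$ contains no affine line. We now know all extreme rays of $F(\ell)$, and we obtain
\begin{equation}\label{Circular}
F(\ell)=\{\alpha a+\sigma(w)+\gamma r\mid w\in D(r),\ \alpha,\gamma\geq0,\ \alpha\gamma\geq\beta(w)\}.
\end{equation}
Thus $F(\ell)$ is a circular cone for every line $\ell\not\leq e$.
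\end{Num}

\begin{Lem}\label{AllSmooth}
Every atom is smooth.

\proof
Let $\ell$ be any line. The cone $C$ is the intersection of its supporting half-spaces at those boundary points where the supporting half-space is unique, see \cite[18.8]{Rock}. Since $-\ell\notin C$, there is a boundary point $b$ such that exactly one state $\phi$ vanishes on $b$, and $\phi(\ell)>0$. Choose an atom $p\leq u-s(b)$. All states in $N(p)$ vanish on $b$, so $p$ is smooth, and $\ell\not\leq u-p$. By \ref{Lines}, the cone $F(\ell)$ is circular.

Now let $p$ be any atom, let $\phi\in N(p)$, and let $\ell\geq p$ be a line. The restriction of $\phi$ to $V(\ell)$ supports the circular cone $F(\ell)$ at $\ell-p$ and has value $1$ at $p$. This determines it uniquely. Every atom lies on a line through $p$, so $\phi$ is unique.
\qed
\end{Lem}

\noindent\emph{Proof of Theorem \ref{Irreducible}.}
Let $p$ be an atom. By \ref{AllSmooth} we may apply \ref{Lines} with $e=u-p$ and $a=p$. Let $M_p$ be the linear map which acts on the three summands in \eqref{Peirce} by $1$, $\frac12$ and $0$.

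Let $\ell=p+r$ be a line through $p$. In the coordinates $(\alpha,w,\gamma)$ of \eqref{Circular}, consider the commutative bilinear product $*$ on $V(\ell)$ with
\[
(\alpha,w,\gamma)*(\alpha,w,\gamma)=\bigl(\alpha^2+\beta(w),\,(\alpha+\gamma)w,\,\gamma^2+\beta(w)\bigr).
\]
Its unit is $\ell$, and $p*x=M_px$. If $q=(\alpha,w,\gamma)$ is an atom, then $q$ and $\ell-q$ lie on the boundary of $F(\ell)$, so
\[
\alpha\gamma=\beta(w)=(1-\alpha)(1-\gamma).
\]
This gives $\alpha+\gamma=1$ and $q*q=q$. Every $x\in V(\ell)$ is of the form $\lambda q+\mu(\ell-q)$ for such an atom, hence $x*x=x^2$. It follows that
\[
M_pq=\textstyle\frac12\bigl((p+q)^2-p-q\bigr)=M_qp
\]
for all atoms $p,q$.

For linear combinations of atoms $x=\sum\xi_ip_i$ and $y=\sum\eta_jq_j$ we may now define
\[
x\circ y=\textstyle\sum_i\xi_iM_{p_i}y=\sum_j\eta_jM_{q_j}x.
\]
The two expressions show that this is a well-defined commutative bilinear product on $V$. The members of a frame are orthogonal idempotents. So the product is power-associative, with unit $u$, and $x\circ x=x^2$. Its set of squares is $C$, and a sum of squares of nonzero elements is never $0$. A finite-dimensional commutative power-associative real algebra with the last property is a euclidean Jordan algebra, by \cite{JNW}.
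\qed

\section{The main theorems and some applications}

\noindent\emph{Proof of Theorem A.}
Conditions (1) and (2) are equivalent by \ref{Continuity}. Condition (1) implies (3) by \ref{Modular}, and the converse holds in every lattice of finite length. By \ref{Examples}, (4) implies (1). Finally, a graded spectral cone is a direct sum of irreducible ones by \ref{Splitting}. The summands of rank at most $2$ are strictly convex, and the others are Jordan cones by \ref{Irreducible}.
\qed

\medskip
A spectral cone has \emph{symmetric transition probabilities} if one can choose states $\phi_p$ with $\phi_p(p)=1$ and $\phi_p(q)=\phi_q(p)$ for all atoms $p,q$. For a spectral convex set, $\phi_p$ is unique and this is the usual notion. The \emph{automorphism group} consists of the linear bijections which preserve $C$ and $u$. It preserves the norm and is compact.

\medskip\noindent\emph{Proof of Theorem B.}
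We claim that in both cases there is an inner product on $V$ for which $\bra{p,p}$ and $\bra{p,u}$ do not depend on the atom $p$.

In the first case, for linear combinations of atoms $x=\sum\xi_ip_i$ and $y=\sum\eta_jq_j$ we put
\[
\bra{x,y}=\textstyle\sum_i\xi_i\phi_{p_i}(y)=\sum_j\eta_j\phi_{q_j}(x).
\]
This is a well-defined symmetric bilinear form with $\bra{p,p}=\bra{p,u}=1$. Frames are orthonormal, so it is positive definite.

In the second case, note that the sets $N(p)=\{\phi\in K\mid\phi(p)=1\}$ are nonempty closed faces of $K$, so each contains a pure state. They are pairwise disjoint, by the argument in \ref{Phi}, which does not use the grading. Hence the automorphism group is transitive on the atoms, and any invariant inner product will do.

Put $c=\bra{p,u}$. A frame of size $n$ gives $nc=\bra{u,u}$. So $c>0$, the cone is graded, and Theorem A applies. Consider a strictly convex summand of dimension at least $2$. The hyperplane $\bra{x,u}=c$ cuts it in a convex body whose boundary consists of atoms. This boundary lies on a sphere, so the body is a ball. The summand is circular, and therefore a Jordan cone.
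\qed

\begin{Cor}
If $\{p_1,\ldots,p_n\}$ is a frame of a graded spectral cone of rank $n\geq2$, then $V=\sum_{i<j}V(p_i+p_j)$.

\proof
For the Jordan summands this is the Peirce decomposition \cite[Ch.~IV]{FK}. Every other summand is one of the spaces $V(p_i+p_j)$.
\qed
\end{Cor}

For systems with filters, this property expresses the absence of third-order interference, see \cite{UBE}.

\begin{Num}\textbf{Segal systems\ }
A finite-dimensional system of observables in the sense of \cite{Segal} has the following properties, which are all that we use. It is a normed space $V$ with an element $u$ and a continuous map $a\mapsto a^2$. Every $a\in V$ lies in a subspace which can be identified with some $\RR^k$, with the maximum norm, with coordinatewise squares, and with $u=(1,\ldots,1)$.

An element is a square if and only if $\|tu-a\|\leq t$ for one, or for all, $t\geq\|a\|$. So the squares form a closed convex cone $C$ without lines, with interior point $u$. We say that the states \emph{strongly determine the order} if $e\leq f$ holds whenever $e,f$ are idempotents and every state with $\phi(e)=1$ has $\phi(f)=1$. This is a standard axiom of quantum logic.
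\end{Num}

\begin{Cor}\label{SegalCor}
A finite-dimensional Segal system whose states strongly determine the order is a direct sum of euclidean Jordan algebras and of systems defined by strictly convex cones. If it is indecomposable and some element has three distinct eigenvalues, then it satisfies the distributive law.

\proof
For $a\in C$, the characteristic function of its support in a subspace $\RR^k$ is an idempotent $f$ with $F(f)=F(a)$. Moreover, $a\leq f$ if $a\leq u$. Suppose that $e$ is an idempotent with $a\in F(e)$. Then every state which vanishes on $e$ vanishes on $f$. The order condition, applied to $u-e$ and $u-f$, gives $f\leq e$.

Thus every face is of the form $F(e)$ for an idempotent $e$, which is its greatest element below $u$. So $(C,u)$ is spectral, and its projections are the idempotents. By \ref{Spectral} the two notions of square agree. Now Theorem A applies.
\qed
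\end{Cor}

For positive semidefinite matrices, the greatest element of a face below a given matrix is its Schur complement, or shorted operator \cite{AT}. If we require these below every element of the cone, then no condition on chains is needed.

\begin{Cor}\label{Schur}
Let $C$ be a finite-dimensional closed convex cone without lines. The set $F\cap[0,a]$ has a greatest element for every face $F$ and every $a\in C$ if and only if $C$ is a direct sum of symmetric cones and strictly convex cones.

\proof
Suppose that the greatest elements exist, and fix $u$ in the relative interior of $C$. Let $p,q$ be distinct atoms of $(C,u)$. The cone $F(p+q)$ is spectral with respect to the unit $p+q$. Since $q$ lies on an extreme ray, $p$ is the greatest multiple of itself below $p+q$, and likewise for $q$. So $\{p,q\}$ is a frame for this unit, and the rays through $p$ and $q$ are maximal proper faces of $F(p+q)$. Hence $p\vee q$ covers $p$ and $q$. As in the proof of \ref{Modular}, it follows that $L$ is graded, and Theorem A applies.

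Conversely, symmetric cones are homogeneous, so a direct sum as stated is spectral with respect to each of its interior points. For arbitrary $a\in C$, the greatest elements of $F\cap[0,a+tu]$ decrease as $t>0$ tends to $0$. Their limit is the greatest element of $F\cap[0,a]$.
\qed
\end{Cor}

\end{document}
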